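\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Bes}{\mathcal{B}^s_{\pi\infty}}
\newcommand{\Cst}{\mathfrak{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\PD}{\mathbf{P}_\Delta[f]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\begin{document}
\title{A short proof of the rates for adaptive wavelet estimation\\ of a compound Poisson process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compound Poisson process is observed on $[0,T]$ with a time step $\Delta_T\to0$. Duval (2012) showed that a wavelet threshold estimator of the jump density, corrected at order $K$, has $L_p$ risk at most $\max\{T^{-\alpha},\Delta_T^{K+1}\}$ over Besov balls, up to constants and logarithmic factors, where $\alpha$ is the minimax exponent of density estimation. We give an elementary proof for the same estimator. It rests on H\"older's inequality, Bernstein's inequality and a telescoping sum, and it uses no general theorem on thresholding. It covers every $p\geq1$ and every Besov index $\pi>0$. We also show by an example that smoothness of the jump density outside the estimation interval, which the original proof uses but the original statement omits, cannot be dropped.
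\end{abstract}
\noindent\textbf{AMS 2000 subject classifications:} 62G07, 62M99, 60G50.\\
\noindent\textbf{Keywords:} Compound Poisson process, Decompounding, Hard thresholding, Besov spaces.

\section{Introduction}

\subsection{Statistical setting}

Consider the process
$$X_t=\sum_{i=1}^{R_t}\xi_i,\qquad t\geq0,$$
where $R$ is a Poisson process of unknown intensity $\vartheta>0$ and the jumps $(\xi_i)$ form an i.i.d.\ sequence independent of $R$. The data are
$$\big(X_\Delta,\ldots,X_{n\Delta}\big),\qquad n=\lfloor T\Delta^{-1}\rfloor,$$
and the asymptotics are those of the \emph{microscopic regime}: $T\to\infty$ and $\Delta=\Delta_T\to0$.

\begin{assumption}\label{ass f}
The jumps have a Lebesgue density $f$.
\end{assumption}

\noindent The goal is to recover $f$ on a compact interval $\D$. The risk of an estimator $\widehat f$ is $\big(\E\big[\|\widehat f-f\|_{L_p(\D)}^p\big]\big)^{1/p}$, with $1\leq p<\infty$.

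A nonzero increment may be the sum of several jumps, so its density $\PD$ is a mixture of the convolution powers $f^{\star l}$. Treating the nonzero increments as a sample from $f$ creates a bias of order $\Delta$. Duval \cite{Duval} reduces this bias to $\Delta^{K+1}$ by combining wavelet threshold estimators of $\PD^{\star m}$, $1\leq m\leq K+1$. When $\Delta_T$ decays polynomially and $K$ is large enough, her estimator attains, up to logarithms, the rate $T^{-\alpha}$ that is minimax for $T$ direct observations of $f$ (see Donoho \textit{et al.} \cite{DJKP96}).

\subsection{Our Results}

We give a short proof of Theorem 1 of \cite{Duval}, restated as Theorem \ref{thm} below. The original argument checks a moment condition and a deviation condition for the empirical coefficients, and then takes the rate from the maxiset theory of Kerkyacharian and Picard \cite{KP00}. Separate arguments deal with the inverse of $\mathbf{P}_\Delta$, the negative moments of the sample size and the estimation of $\vartheta$. We replace these steps by three observations.
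\begin{itemize}
\item[\textbf{i)}] If every empirical coefficient is accurate to half the threshold $\eta$, thresholding makes an error of at most $(2\eta)^\theta|\beta|^{1-\theta}$ on a coefficient $\beta$, for any $\theta\in[0,1)$. With $\theta=2\alpha$, \emph{each} resolution level contributes $O(\eta^{2\alpha})$. The dense, sparse and critical cases need not be distinguished.
\item[\textbf{ii)}] The derivative in $\vartheta\Delta$ of the truncated decompounding series telescopes. This gives the bias exactly, without inverting $\mathbf{P}_\Delta$.
\item[\textbf{iii)}] The weights of the estimator depend only on the number of nonzero increments. One deviation bound for this number handles both the random sample size and the unknown intensity.
\end{itemize}
The proof also covers two cases that the statement in \cite{Duval} includes but its tools do not reach: $p=1$, where wavelet bases are not unconditional, and $\pi<1$, where Young's inequality fails.

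One hypothesis needs a correction. In \cite{Duval} the Besov condition on $f$ is stated on $\D$ but used on $\R$. We show that the bound for the estimator of $f$ is false, for every $K$, if the condition holds on $\D$ only. We therefore prove that bound under the condition on $\R$.

Section \ref{sec results} defines the estimator and states the theorem. Section \ref{sec example} contains the counterexample and Section \ref{sec discuss} discusses earlier work. The proof is in Section \ref{sec proof} and the Appendix.

\section{Main results}\label{sec results}

\subsection{Besov spaces and wavelet thresholding}

\subsubsection*{Wavelets and Besov spaces}

Let $(\psi_\lambda)$ be an orthonormal wavelet basis of $L_2(\D)$, extended by $0$ outside $\D$. The indices of level $|\lambda|=j$ form the set $\Lambda_j$, and the level $j=-1$ holds the scaling functions. For $s>0$ and $\pi\in(0,\infty]$ put
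$$\|g\|_{\Bes(\D)}=\sup_{j\geq-1}2^{j(s+1/2-1/\pi)}\big\|(\langle g,\psi_\lambda\rangle)_{\lambda\in\Lambda_j}\big\|_{\ell_\pi}.$$
On the line we use the usual definition (see Triebel \cite{Triebel})
$$\|g\|_{\Bes(\R)}=\sup_{j\geq0}2^{js}\|\varphi_j\star g\|_{L_\pi(\R)}.$$
Here the Fourier transforms of the $\varphi_j$ form a smooth dyadic partition of unity. They are supported in $\{|\omega|\leq2\}$ for $j=0$ and in $\{2^{j-1}\leq|\omega|\leq2^{j+1}\}$ for $j\geq1$.

As in \cite{Duval}, the basis is regular and adapted to $\D$. We use only the following standard properties of such bases (see Cohen \cite[Chapter 3]{Cohen}), in which $\sigma>0$ is the regularity of the basis.

\begin{assumption}\label{ass wav}
The wavelet series of any $g\in L_1(\D)$ converges to $g$ in $L_1(\D)$, and the following hold.
\begin{itemize}
\item For some $\Cst>0$, all $j\geq-1$ and all $\lambda\in\Lambda_j$,
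\begin{equation}\label{eq loc}
|\Lambda_j|\leq\Cst2^j,\qquad\|\psi_\lambda\|_{L_1(\D)}\leq\Cst2^{-j/2},\qquad\sup_x\sum_{\mu\in\Lambda_j}|\psi_\mu(x)|\leq\Cst2^{j/2}.
\end{equation}
\item If $1/\pi<s<\sigma$, then for all $g\in L_1(\R)$
\begin{equation}\label{eq restr}
\|g\|_{\Bes(\D)}\leq\Cst_{s,\pi}\|g\|_{\Bes(\R)}.
\end{equation}
\end{itemize}
\end{assumption}

H\"older's inequality gives $|\sum u_\lambda\psi_\lambda|^p\leq(\sum|\psi_\lambda|)^{p-1}\sum|u_\lambda|^p|\psi_\lambda|$. Integrating and using \eqref{eq loc}, we get
\begin{equation}\label{eq level}
\Big\|\sum_{\lambda\in\Lambda_j}u_\lambda\psi_\lambda\Big\|_{L_p(\D)}\leq\Cst2^{j(1/2-1/p)}\|u\|_{\ell_p}.
\end{equation}
Also by \eqref{eq loc}, the level $j$ of the series of $g$ is uniformly bounded by $\Cst2^{-j(s-1/\pi)}\|g\|_{\Bes(\D)}$. Hence, for $s>1/\pi$,
\begin{equation}\label{eq sup}
\|g\|_{L_\infty(\D)}\leq\Cst_{s,\pi}\|g\|_{\Bes(\D)}.
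\end{equation}

\subsubsection*{Wavelet threshold estimator}

Given numbers $b=(b_\lambda)_{|\lambda|\leq J}$ and a threshold $\eta>0$, hard thresholding returns the function
$$\mathbf{H}_{J,\eta}[b]=\sum_{\lambda\in\Lambda_{-1}}b_\lambda\psi_\lambda+\sum_{j=0}^J\sum_{\lambda\in\Lambda_j}b_\lambda\mathbf{1}_{\{|b_\lambda|\geq\eta\}}\psi_\lambda.$$

\subsection{Construction of the estimator}

We recall the construction of \cite{Duval}. Let $Z_1,\ldots,Z_{N_T}$ be the nonzero values among the increments $X_{i\Delta}-X_{(i-1)\Delta}$, $1\leq i\leq n$, in their order of appearance. Write $q=1-e^{-\vartheta\Delta}$.

\begin{proposition}\label{prop law}
The number $N_T$ is binomial with parameters $n$ and $q$. Given $N_T$, the $Z_i$ are i.i.d.\ with density
$$\PD=\sum_{l\geq1}p_l(\Delta)f^{\star l},\qquad p_l(\Delta)=\frac{(\vartheta\Delta)^l}{l!\,(e^{\vartheta\Delta}-1)}.$$
\end{proposition}

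For $m\geq1$ and $0<x<1$ define the weight
$$a_m(x)=\frac{(-1)^m}{m\log(1-x)}\Big(\frac{x}{1-x}\Big)^m,\qquad\text{so that}\quad a_m(q)=\frac{(-1)^{m+1}}{m}\,\frac{(e^{\vartheta\Delta}-1)^m}{\vartheta\Delta}.$$
The singularity at $0$ is removable, so $a_m$ extends to a smooth function on $[0,1)$. The next identity explains the choice of these weights.

\begin{lemma}\label{lem identity}
Let $Q_t=\sum_{l\geq1}t^lf^{\star l}/l!$. For every integer $K\geq0$ and every $\Delta>0$,
$$\sum_{m=1}^{K+1}a_m(q)\,\PD^{\star m}=f+\frac{(-1)^K}{\vartheta\Delta}\int_0^{\vartheta\Delta}f\star Q_t^{\star(K+1)}\,dt.$$
\end{lemma}

To estimate $\PD^{\star m}$, form $N_{T,m}=\lfloor N_T/m\rfloor$ disjoint groups of $m$ nonzero increments and set
$$\widehat\beta^{(m)}_\lambda=\frac1{N_{T,m}}\sum_{i=1}^{N_{T,m}}\psi_\lambda\big(Z_i+Z_{N_{T,m}+i}+\dots+Z_{(m-1)N_{T,m}+i}\big),\qquad
\widehat P_{\Delta,m}=\mathbf{H}_{J,\eta}\big[\widehat\beta^{(m)}\big].$$

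\begin{definition}
With $\widehat q=N_T/n$, the estimator corrected at order $K$ is
$$\widetilde f^K_{T,\Delta}=\sum_{m=1}^{K+1}a_m(\widehat q)\,\widehat P_{\Delta,m}.$$
\end{definition}

\noindent Replacing $q$ by $\widehat q$ is the same as replacing $\vartheta$ by $-\Delta^{-1}\log(1-\widehat q)$, which is how the estimator is written in \cite{Duval}. To define it in the degenerate cases too, we put $a_m(1)=0$, and $\widehat P_{\Delta,m}=0$ if $N_T<\max\{m,2\}$.

\subsection{Convergence rates}

Let $\mathcal{F}_\D(s,\pi,\M)$ be the set of probability densities $g$ on $\R$ with $\|g\|_{\Bes(\D)}\leq\M$. Define $\mathcal{F}_\R(s,\pi,\M)$ in the same way with $\|g\|_{\Bes(\R)}$.

\begin{theorem}\label{thm}
Suppose that Assumptions \ref{ass f} and \ref{ass wav} hold. Let $\pi\in(0,\infty]$, $1/\pi<s<\sigma$ and $1\leq p<\infty$. Let $J$ be the largest integer with $2^JN_T^{-1}\log(N_T^{1/2})\leq1$, and let
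$$\eta=\kappa N_T^{-1/2}\sqrt{\log\big(N_T^{1/2}\big)},\qquad
\alpha=\min\Big\{\frac{s}{2s+1},\frac{s+1/p-1/\pi}{2(s+1/2-1/\pi)}\Big\}.$$
Put $r(x)=x^{-\alpha}(\log x)^{1+\alpha}$ for $x\geq2$, and $r(0)=r(1)=1$.
\begin{enumerate}
\item[1)] Let $m\geq1$ and let $\kappa$ be large enough. Whenever $\PD^{\star m}\in\mathcal{F}_\D(s,\pi,\M)$,
$$\Big(\E\big[\|\widehat P_{\Delta,m}-\PD^{\star m}\|_{L_p(\D)}^p\,\big|\,N_T\big]\Big)^{1/p}\leq\Cst\,r(N_T),$$
where $\Cst$ depends only on $s,\pi,p,\M,m,\kappa$ and the basis.
\item[2)] Let $K\geq0$, $0<\underline{\mathfrak T}\leq\overline{\mathfrak T}<\infty$, and let $\kappa$ be large enough. If $\Delta_T\to0$, then for all large $T$
$$\sup_{\vartheta\in[\underline{\mathfrak T},\overline{\mathfrak T}]}\ \sup_{f\in\mathcal{F}_\R(s,\pi,\M)}\Big(\E\big[\|\widetilde f^K_{T,\Delta_T}-f\|_{L_p(\D)}^p\big]\Big)^{1/p}\leq\Cst\max\big\{r(T),\Delta_T^{K+1}\big\},$$
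where $\Cst$ depends only on $s,\pi,p,\M,K,\kappa,\underline{\mathfrak T},\overline{\mathfrak T}$ and the basis.
\end{enumerate}
\end{theorem}

This is Theorem 1 of \cite{Duval}, with three points made precise.

First, the logarithmic factors are unspecified there and explicit here. In part 1), $\log N_T\leq\log n=O(\log T)$ if $\Delta_T$ is polynomial in $T$. For any $\Delta_T$ we have $N_T\leq R_T\leq T^2$ outside an event of exponentially small probability.

Second, \cite{Duval} writes only the upper bound on $2^J$. A bounded $J$ satisfies it and gives an inconsistent estimator, so we take $J$ maximal. For smaller $J$ the proof is unchanged, except that the term $2^{-Js'}$ of Lemma \ref{lem det} remains in the bound.

Third, part 2) is printed in \cite{Duval} with $\mathcal{F}_\D$, whereas its proof applies Young's inequality to norms on $\R$ (see Lemma 2 there) and so concerns $\mathcal{F}_\R$. The next section shows that the version with $\mathcal{F}_\D$ is false.

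\section{An example}\label{sec example}

This section is not used in the proof. The idea is that two jumps lying outside $\D$ can add up to a spike inside $\D$.

Take $\D=[0,1]$, continuous wavelets with $\sigma>1$, $\vartheta=s=1$ and $p=\pi=10$, so that $\alpha=1/3$. Choose $j$ with $2^j\asymp T^{9/10}$ and any $\lambda\in\Lambda_j$. Since $\|\psi_\lambda\|_\infty\|\psi_\lambda\|_{1}\geq1$, there is an interval $I=[x,x+2\varepsilon]\subset\D$ on which, after a change of sign if necessary, $\psi_\lambda\geq c2^{j/2}$. Here and below $c>0$ does not depend on $T$. Let $f$ be the uniform density on
$$[x-3,x-3+\varepsilon]\cup[3,3+\varepsilon].$$
It vanishes on $\D$, so it belongs to $\mathcal{F}_\D(s,\pi,\M)$. The sum of two jumps lies in $I$ with probability $1/2$, and outside $\D$ otherwise. In both cases below $N_T/T\to1$ and $\widehat q/\Delta\to1$ in probability; in particular $\PP(j\leq J)\to1$.

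If $K=0$, take $\Delta=T^{-2/3}$. With probability tending to $1$, no increment contains three or more jumps, and at least $T\Delta/5$ increments lie in $I$. Then $\widehat\beta^{(1)}_\lambda\geq c\Delta2^{j/2}>\eta$. Moreover $a_1(\widehat q)\to1$.

If $K\geq1$, take $\Delta=1/T$. With probability tending to $e^{-1/2}$, every nonzero increment is a single jump. Given this event, $\widehat\beta^{(1)}_\lambda=0$, and $\widehat\beta^{(2)}_\lambda\geq c2^{j/2}>\eta$ with probability tending to $1$. Moreover $a_2(\widehat q)\sim-\Delta/2$, while the terms $m\geq3$ contribute $O(\Delta^22^{j/2})$ to the coefficient of $\psi_\lambda$.

In both cases $|\langle\widetilde f^K_{T,\Delta},\psi_\lambda\rangle|\geq c\Delta2^{j/2}$ with probability bounded away from $0$. By H\"older's inequality and \eqref{eq level}, this implies
$$\|\widetilde f^K_{T,\Delta}-f\|_{L_p(\D)}\geq c\Delta2^{j(1-1/p)}\geq cT^{-0.19}.$$
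Part 2) over $\mathcal{F}_\D$ would instead give the rate $T^{-1/3}$, up to logarithms.

\section{Discussion}\label{sec discuss}

\subsection{Relation to other works}

The estimator and the theorem are due to Duval \cite{Duval}, and we know of no other proof. We keep her plan of conditioning on $N_T$ and separating the truncation error from the statistical error, as well as her use of Bernstein's and Young's inequalities. Decompounding by a convolution logarithm goes back to Buchmann and Gr\"ubel \cite{BG}. Lemma \ref{lem identity} is the integral remainder of the series of $\log(1+z)$, written in the convolution algebra.

The following ingredients of \cite{Duval} are no longer needed: Theorems 5.1 and 6.1 and Corollary 5.1 of \cite{KP00}, together with the unconditionality and super-concentration of the basis that they require; both uses of Rosenthal's inequality; the Fourier inversion of $\mathbf{P}_\Delta$; the negative moments of $N_T$; and the auxiliary risk bound in $L_{2p}$.

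The idea of analysing thresholding on an event where the noise is uniformly below the threshold belongs to Donoho \cite{Donoho} and Donoho \textit{et al.} \cite{DJKP95}, who reduce the problem to a modulus of continuity over Besov bodies. Hu \textit{et al.} \cite{HGT} give a recent application to hard thresholding. Rates have also been derived from interpolation inequalities, for instance by del \'Alamo \textit{et al.} \cite{ALM}. Lemma \ref{lem det} is a level-by-level version of these ideas. The convolution inequality used for $\pi<1$ is due to Peetre \cite{Peetre} (see also \cite{Triebel}), and we include its proof. For convolution in Besov spaces with $\pi\geq1$, see K\"uhn and Schilling \cite{KS}.

Later work concerns other models or other estimators. Duval \cite{Renewal} extends the construction to renewal reward processes. Comte \textit{et al.} \cite{CDG} use convolution powers for the $L_2$ loss over Sobolev balls. Duval and Mariucci \cite{DM} study a linear wavelet estimator of L\'evy densities. Coca \cite{Coca} combines a spectral estimator with Lepski's method and needs no condition on the speed of $\Delta_T$. The last two papers take $\pi=p$.

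\subsection{Possible extensions}

In part 2) the smoothness of $f$ enters only through the inequalities \eqref{eq powers} below, so the bound holds uniformly over all densities that satisfy them. For $\pi\geq1$, Minkowski's inequality shows that it suffices that all translates of $f$ belong to $\mathcal{F}_\D(s,\pi,\M)$.

If $p\neq\pi(2s+1)$, one logarithm can be removed. The function $h$ in \eqref{eq key} then equals $\gamma(2\alpha-\theta)$ near $\theta=2\alpha$, for some $\gamma>0$. Taking $\theta=2\alpha\pm\varepsilon$ bounds the contribution of a level $0\leq j\leq J$ by $\Cst\eta^{2\alpha}\min\{(\eta2^{j\gamma})^\varepsilon,(\eta2^{j\gamma})^{-\varepsilon}\}$. These terms sum to $O(\eta^{2\alpha})$, so Theorem \ref{thm} holds with $r(x)=(x^{-1}\log x)^\alpha$.

\section{Proof of Theorem \ref{thm}}\label{sec proof}

We write $N=N_T$ and $\|\cdot\|_p=\|\cdot\|_{L_p(\D)}$. The positive constants $\Cst$ and $c$ may change at each occurrence. Note that $0<\alpha<1/2$. We use Bernstein's inequality in the following form: if $U_1,\ldots,U_k$ are i.i.d., with $|U_i|\leq B$ and variance at most $v$, then for $t>0$
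\begin{equation}\label{eq Bern}
\PP\Big(\Big|\frac1k\sum_{i=1}^kU_i-\E[U_1]\Big|>t\Big)\leq2\exp\Big(-\frac{kt^2}{2v+2Bt}\Big).
\end{equation}

\subsection{Proof of part 1) of Theorem \ref{thm}}

\subsubsection*{Preliminary lemma}

\begin{lemma}\label{lem det}
Let $g\in\mathcal{F}_\D(s,\pi,\M)$ and $\beta_\lambda=\langle g,\psi_\lambda\rangle$. If $|b_\lambda-\beta_\lambda|\leq\eta/2$ for all $|\lambda|\leq J$, then
$$\|\mathbf{H}_{J,\eta}[b]-g\|_p\leq\Cst\big(\eta+(J+1)\eta^{2\alpha}+2^{-Js'}\big),$$
where $s'=s-(1/\pi-1/p)_+\geq\alpha$.
\end{lemma}

\begin{proof}
Let $(e_\lambda)$ be the coefficients of $\mathbf{H}_{J,\eta}[b]-g$. The level $-1$ contributes at most $\Cst\eta$. Let $0\leq|\lambda|\leq J$. If $|b_\lambda|\geq\eta$, then $|e_\lambda|\leq\eta/2\leq|\beta_\lambda|$. Otherwise $|e_\lambda|=|\beta_\lambda|\leq2\eta$. In both cases, for every $\theta\in[0,1)$,
\begin{equation}\label{eq interp}
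|e_\lambda|\leq(2\eta)^\theta|\beta_\lambda|^{1-\theta}.
\end{equation}
For $|\lambda|>J$ we have $e_\lambda=-\beta_\lambda$, so \eqref{eq interp} holds with $\theta=0$.

On the finite set $\Lambda_j$, the comparison of $\ell_p$ with $\ell_{\pi/(1-\theta)}$ reads
$$\big\|(|\beta_\lambda|^{1-\theta})\big\|_{\ell_p}\leq|\Lambda_j|^{(1/p-(1-\theta)/\pi)_+}\,\|(\beta_\lambda)\|_{\ell_\pi}^{1-\theta}.$$
Insert $|\Lambda_j|\leq\Cst2^j$ and $\|(\beta_\lambda)\|_{\ell_\pi}\leq\M2^{-j(s+1/2-1/\pi)}$. With \eqref{eq level} and \eqref{eq interp}, this gives
\begin{equation}\label{eq key}
\Big\|\sum_{\lambda\in\Lambda_j}e_\lambda\psi_\lambda\Big\|_p\leq\Cst\,\eta^\theta\,2^{-jh(\theta)},
\end{equation}
where
$$h(\theta)=\min\Big\{s-\theta\big(s+\tfrac12\big),\ s+\tfrac1p-\tfrac1\pi-\theta\big(s+\tfrac12-\tfrac1\pi\big)\Big\}.$$
The definition of $\alpha$ says exactly that $h(2\alpha)=0$. Both slopes are below $-1/2$, so $s'=h(0)\geq\alpha$. Now sum \eqref{eq key} over $j$, with $\theta=2\alpha$ for $0\leq j\leq J$ and $\theta=0$ for $j>J$.
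\end{proof}

\subsubsection*{Completion of proof of part 1) of Theorem \ref{thm}}

Let $g=\PD^{\star m}$ and $\beta_\lambda=\langle g,\psi_\lambda\rangle$. By \eqref{eq sup}, $g\leq\Cst$ on $\D$. This settles the case $N<\max\{m,2\}$, in which the estimator is $0$.

Condition on a value $N\geq\max\{m,2\}$ and let $|\lambda|\leq J$. By Proposition \ref{prop law}, $\widehat\beta^{(m)}_\lambda$ is the average of $N_{T,m}\geq N/(2m)$ i.i.d.\ variables with mean $\beta_\lambda$. They are bounded by $\Cst2^{J/2}$, and their variance is at most $\int\psi_\lambda^2g\leq\Cst$. Since $2^{J/2}\eta\leq\kappa$, inequality \eqref{eq Bern} gives for $\kappa\geq1$
$$\PP\big(|\widehat\beta^{(m)}_\lambda-\beta_\lambda|>\eta/2\,\big|\,N\big)\leq2N^{-c\kappa/m},$$
where $c$ depends only on $s,\pi,\M$ and the basis. There are at most $\Cst2^J\leq\Cst N$ indices with $|\lambda|\leq J$. So if $c\kappa/m\geq2p+1$, the hypothesis of Lemma \ref{lem det} fails with conditional probability at most $\Cst N^{-2p}$. Even then, \eqref{eq loc} gives $|\widehat P_{\Delta,m}|\leq\Cst2^J\leq\Cst N$. Therefore
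$$\big(\E\big[\|\widehat P_{\Delta,m}-g\|_p^p\,\big|\,N\big]\big)^{1/p}\leq\Cst\big(\eta+(J+1)\eta^{2\alpha}+2^{-J\alpha}+N^{-1}\big).$$
Both $\eta^2$ and $2^{-J}$ are at most $\Cst N^{-1}\log N$, and $J\leq\Cst\log N$. The right-hand side is thus at most $\Cst r(N)$.\qed

\subsection{Proof of part 2) of Theorem \ref{thm}}

\subsubsection*{Preliminary result}

\begin{lemma}\label{lem powers}
There is a constant $A$ such that every $f\in\mathcal{F}_\R(s,\pi,\M)$ satisfies
\begin{equation}\label{eq powers}
\|f^{\star l}\|_{\Bes(\D)}\leq A^l,\qquad l\geq1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq restr} it suffices to bound the norms on $\R$. If $\pi\geq1$, Young's inequality gives $\|\varphi_j\star f^{\star l}\|_{L_\pi(\R)}\leq\|\varphi_j\star f\|_{L_\pi(\R)}$, and we are done.

Let $\pi<1$, and let $u,v\in L_1(\R)$ have spectrum in $[-\Omega,\Omega]$. For fixed $x$, the integrable function $w=u(x-\cdot)v$ has spectrum in $[-2\Omega,2\Omega]$, so $\sup|w|\leq\Omega\int|w|$ by Fourier inversion. Hence $\int|w|\leq(\Omega\int|w|)^{1-\pi}\int|w|^\pi$, and therefore $|u\star v(x)|^\pi\leq\Omega^{1-\pi}\int|w|^\pi$. Integrating in $x$ gives Peetre's inequality
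$$\|u\star v\|_{L_\pi(\R)}^\pi\leq\Omega^{1-\pi}\|u\|_{L_\pi(\R)}^\pi\|v\|_{L_\pi(\R)}^\pi.$$
For $g\in L_1(\R)$, apply it with $\Omega=2^{j+2}$ to each term of
$$\varphi_j\star f\star g=\sum_{|i-j|\leq1}(\varphi_j\star f)\star(\varphi_i\star g).$$
Since $2^{j(1-\pi)}2^{-js\pi}\leq1$, we get $\|f\star g\|_{\Bes(\R)}\leq\Cst\M\|g\|_{\Bes(\R)}$. Induction on $l$ concludes.
\end{proof}

\subsubsection*{Completion of proof of part 2) of Theorem \ref{thm}}

All bounds below are uniform in $\vartheta$ and $f$. Take $T$ so large that $\vartheta\Delta\leq1/4$ and $n\geq T$. Then $p_l(\Delta)\leq1/l!$. With $\tau=\min\{\pi,1\}$, the functional $\|\cdot\|_{\Bes(\D)}^\tau$ is subadditive. Expanding the convolution power and using \eqref{eq powers}, we find
$$\big\|\PD^{\star m}\big\|_{\Bes(\D)}^\tau\leq\Big(\sum_{l\geq1}\big(A^l/l!\big)^\tau\Big)^m\leq\Cst,\qquad1\leq m\leq K+1.$$
So part 1) applies to these densities, and by \eqref{eq sup} they are bounded on $\D$. Expanding in the same way, \eqref{eq sup} and \eqref{eq powers} give
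$$\big\|f\star Q_t^{\star(K+1)}\big\|_p\leq\Cst A(e^{At}-1)^{K+1}\leq\Cst\Delta^{K+1},\qquad0\leq t\leq\vartheta\Delta.$$
By Lemma \ref{lem identity}, the error $\widetilde f^K_{T,\Delta}-f$ therefore differs from
$$\sum_{m=1}^{K+1}\Big(a_m(\widehat q)\big(\widehat P_{\Delta,m}-\PD^{\star m}\big)+\big(a_m(\widehat q)-a_m(q)\big)\PD^{\star m}\Big)$$
by at most $\Cst\Delta^{K+1}$ in $L_p(\D)$. Let $\rho=(\E[\|\widetilde f^K_{T,\Delta}-f\|_p^p\,|\,N])^{1/p}$. As $\widehat q$ is a function of $N$, part 1) yields
\begin{equation}\label{eq cond}
\rho\leq\Cst\sum_{m=1}^{K+1}\Big(|a_m(\widehat q)|\,r(N)+|a_m(\widehat q)-a_m(q)|\Big)+\Cst\Delta^{K+1}.
\end{equation}

Let $G=\{|N-nq|\leq T^{1-\alpha}\}$, and note that $nq/(\vartheta T)\to1$. On $G$, for $T$ large, we have $cT\leq N\leq\Cst T$ and $|\widehat q-q|\leq T^{-\alpha}$. Both $q$ and $\widehat q$ then lie in $[0,1/2]$, where $a_m$ is bounded and Lipschitz. So \eqref{eq cond} gives
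\begin{equation}\label{eq good}
\rho\leq\Cst\big(r(T)+\Delta^{K+1}\big)\qquad\text{on }G.
\end{equation}

A crude bound suffices on $G^c$. Since $-\log(1-x)\geq x$, for $N<n$ we have
$$|a_m(\widehat q)|\leq(1-\widehat q)^{-m}=\Big(1+\frac{N}{n-N}\Big)^m\leq(1+N)^m,$$
and $a_m(\widehat q)=0$ for $N=n$. As $N\leq R_T$ and $r$ is bounded, \eqref{eq cond} shows that $\rho\leq\Cst(1+R_T)^{K+1}$. Inequality \eqref{eq Bern}, with $k=n$, $v=q$, $B=1$ and $t=T^{1-\alpha}/n$, gives $\PP(G^c)\leq2\exp(-cT^{1-2\alpha})$. The variable $R_T$ is Poisson with mean $\vartheta T$, so by the Cauchy--Schwarz inequality
$$\E\big[\rho^p\mathbf{1}_{G^c}\big]\leq\Cst\,T^{p(K+1)}\exp\big(-cT^{1-2\alpha}\big).$$
Since $\alpha<1/2$, this is at most $\Cst r(T)^p$. Together with \eqref{eq good}, it proves part 2).\qed

\section{Appendix}

\subsection{Proof of Proposition \ref{prop law}}

The $n$ increments are i.i.d. Conditioning on the number of jumps shows that their common law is
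$$e^{-\vartheta\Delta}\delta_0+\sum_{l\geq1}e^{-\vartheta\Delta}\frac{(\vartheta\Delta)^l}{l!}f^{\star l}(x)\,dx=(1-q)\delta_0+q\,\PD(x)\,dx.$$
Hence $N_T$ is binomial. Given the set of indices of the nonzero increments, these increments are i.i.d.\ with density $\PD$. This conditional law depends on the set only through its cardinality $N_T$.\qed

\subsection{Proof of Lemma \ref{lem identity}}

The power series $Q_t$ converges for every $t$ in the commutative Banach algebra $(L_1(\R),\star)$. It satisfies $Q_0=0$ and $\frac{d}{dt}Q_t=f+f\star Q_t$. With the convention $f\star Q_t^{\star0}=f$, it follows that
\begin{align*}
\frac{d}{dt}\sum_{m=1}^{K+1}\frac{(-1)^{m+1}}{m}Q_t^{\star m}
&=\sum_{m=1}^{K+1}(-1)^{m+1}\big(f\star Q_t^{\star(m-1)}+f\star Q_t^{\star m}\big)\\
&=f+(-1)^Kf\star Q_t^{\star(K+1)}.
\end{align*}
Integrate over $[0,\vartheta\Delta]$, divide by $\vartheta\Delta$, and use $Q_{\vartheta\Delta}=(e^{\vartheta\Delta}-1)\PD$.\qed

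\end{document}
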